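\documentclass[prl,aps,twocolumn,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\renewcommand{\vec}{\mathbf}

\begin{document}
\title{Two-sided bounds on the subleading contact of unitary Fermi gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tan's contact $C$ fixes the $C/k^4$ tail of the momentum distribution of a
Fermi gas, and the next term, $D/k^6$, decides where that tail can be
trusted. We show that $D/C$ measures the total energy of a pair of atoms at
contact. In the ground state, at any scattering length, this gives
$16\pi m\,\partial E/\partial r_e\le\hbar^2D\le4m\mu C$, where $r_e$ is the
effective range and $\mu$ is the chemical potential. At unitarity, published
energies then confine $D/(Ck_F^2)$ between $0.56(2)$ and $0.74(1)$. The bounds
reduce by a factor of seven the leading systematic error of a contact
extracted from the momentum distribution. They also bracket the cubic term of
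the one-body density matrix, and limit the center-of-mass momentum of the
close pairs.
\end{abstract}

\maketitle

Two-component Fermi gases near a Feshbach resonance are strongly correlated
systems whose interaction is specified by a single length, the scattering
length $a$~\cite{Giorgini}. At unitarity their ground-state energy is set by
the Bertsch parameter $\xi$, on which unbiased calculations and measurements
now agree at the level of a few percent~\cite{Carlson,Ku,Jensen}. Their
short-range structure is set at leading order by the contact $C$.

Tan showed that $C$ gives the tail of the momentum distribution, the
probability of finding close pairs, and the derivative of the energy with
respect to $1/a$~\cite{Tan}. These relations have been tested and used in
experiments~\cite{Stewart,Hoinka}. Gandolfi, Schmidt, and
Carlson~\cite{GSC} obtained $C/k_F^4=0.1147(3)$ from fixed-node Monte Carlo
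energies, and found consistent values from three correlation functions. They
also estimated from their data where the leading behavior dominates:
$k\gtrsim2k_F$ for the momentum distribution, and $k_Fr\lesssim3$ for the
one-body density matrix.

To make such estimates quantitative one needs the next term. Averaged over
directions, the momentum distribution of either spin is
\begin{equation}
n(k)=\frac{C}{k^4}+\frac{D}{k^6}+O(k^{-8})\,.
\label{eq:tail}
\end{equation}
Werner and Castin~\cite{WC} found that $D$ is the sum of two parts. One is
proportional to the derivative of the energy with respect to the effective
range, and is known from simulations~\cite{Carlson,Forbes}. The other is the
center-of-mass kinetic energy of the close pairs. Emmons, Kang, and
Platter~\cite{EKP} rederived this with the operator product expansion, and
estimated a correction of about 20\% at $1.5k_F$. As far as we know, the
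second part has been neither calculated nor bounded from above for the
unitary ground state.

Here we show that the ground state of the homogeneous gas obeys
\begin{equation}
\frac{16\pi m}{\hbar^2}\frac{\partial E}{\partial r_e}
\;\le\;D\;\le\;\frac{4m\mu}{\hbar^2}\,C
\label{eq:main}
\end{equation}
at every scattering length and particle number. The energy $E$ and the
coefficients $C$ and $D$ are either all extensive or all taken per volume,
and $2\mu=E-E'$, where $E'$ is the ground-state energy with one particle of
each spin removed. The lower bound can be read off from Ref.~\cite{WC}. The
upper bound is new, and it is what turns $D$ into a quantity fixed by the
equation of state, to $\pm14\%$ at unitarity. We perform no simulations and
do not improve the value of $C$ itself. The advance is in the next order of
the universal relations.

We use the zero-range model with equal masses, which is now known to be
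stable for all particle numbers~\cite{Goto}. The particles are in a periodic
box or in a smooth trap $U$. Consider an up-spin particle $i$ and a down-spin
particle $j$, with separation $\vec r=\vec r_i-\vec r_j$ and center of mass
$\vec R$, and let $X$ denote the other coordinates. The contact condition is
$\Psi=(r^{-1}-a^{-1})A_{ij}(\vec R,X)+O(r)$. Let $\vec K=-i\nabla_{\vec R}$,
and let $H'$ be the zero-range Hamiltonian of the other $N-2$ particles. When
none of them is near the pair, the Schr\"odinger equation at small $r$ is
$-\nabla_{\vec r}^2\Psi=[q^2+O(r^2)]\Psi$, with the operator
\begin{equation}
q^2=\frac{m}{\hbar^2}\left[E-H'-2U(\vec R)\right]-\frac{K^2}{4}\,.
\label{eq:q}
\end{equation}
Since $\nabla^2r=2/r$, matching the terms of order $1/r$ gives
\begin{equation}
\Psi=\left(\frac1r-\frac r2\,q^2\right)A_{ij}
+\text{terms smooth in }\vec r+O(r^3)\,.
\label{eq:short}
\end{equation}
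We write averages over the close pairs as
\begin{equation}
\langle O\rangle=\frac{16\pi^2}{C}\sum_{ij}\int d^3R\,dX\,
A_{ij}^*\,O\,A_{ij}\,,
\label{eq:avg}
\end{equation}
where the sum is over unlike pairs. The contact is defined by
$\langle1\rangle=1$.

The momentum distribution is obtained by Fourier transforming $\Psi$ in
$\vec r_i$ with the other positions fixed. At large $k$ only the singular
terms of Eq.~\ref{eq:short} contribute. The transforms of $1/r$ and $r$ are
$4\pi/p^2$ and $-8\pi/p^4$. Because $\vec R=\vec r_j+\vec r/2$, their argument
is $\vec p=\vec k-\vec K/2$. The singularity at particle $j$ therefore
contributes $4\pi k^{-2}e^{-i\vec k\cdot\vec r_j}$ times
\begin{equation}
\left[1+\frac{\vec k\cdot\vec K}{k^2}+\frac{(\vec k\cdot\vec K)^2}{k^4}
+\frac{q^2-K^2/4}{k^2}+\dots\right]A_{ij}\,,
\end{equation}
evaluated at $\vec R=\vec r_j$. Squaring and summing over the pairs gives
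\begin{equation}
\frac{C}{k^4}\left\langle1+\frac{2\,\vec k\cdot\vec K}{k^2}
+\frac{3(\vec k\cdot\vec K)^2}{k^4}+\frac{2q^2-K^2/2}{k^2}+\dots
\right\rangle.
\end{equation}
The average over directions removes the terms odd in $\vec k$ and replaces
$3(\vec k\cdot\vec K)^2$ by $k^2K^2$. We find Eq.~\ref{eq:tail} with
\begin{equation}
D=C\left\langle2q^2+\tfrac12K^2\right\rangle,
\label{eq:WC}
\end{equation}
which is the result of Ref.~\cite{WC}.

We have left out the configurations with three or more particles close
together, which include the cross terms between different partners $j$. Their
size follows from the standard short-distance scaling of the zero-range
model~\cite{scaling,WL}, on which Eq.~\ref{eq:tail} already rests. The
probability of finding $l$ particles within a small distance $\epsilon$ scales
as $\epsilon^{2\Delta_l-3}$. Here $\Delta_l$ is the ground-state energy of $l$
unitary fermions in a harmonic trap, in units of the trap quantum. One has
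$\Delta_2=2$, $\Delta_3=4.27$, and $\Delta_4=5.01$, and the values for larger
clusters are higher~\cite{scaling,Daily}. By dimensional analysis such a
cluster contributes a term $k^{-2\Delta_l}$ to $n(k)$. It contributes
$\epsilon^{2\Delta_l-4}$ to $\langle1\rangle$, and $\epsilon^{2\Delta_l-6}$ to
$\langle K^2\rangle$ and $\langle H'\rangle$. The omitted terms in $n(k)$ thus
begin at $k^{-8.55}$, and the averages in Eq.~\ref{eq:WC} converge. Surface
terms at $X$ near $\vec R$, which arise when $K^2$ or $H'$ is integrated by
parts, also vanish as $\epsilon^{2\Delta_l-6}$.

The upper bound comes from the particular coefficients in Eq.~\ref{eq:WC}. The
relative energy of the pair is $\hbar^2q^2/m$ and its center-of-mass energy is
$\hbar^2K^2/4m$. In three dimensions they enter $D$ with exactly the same
weight. On substituting Eq.~\ref{eq:q}, the unknown $K^2$ therefore cancels:
\begin{equation}
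D=\frac{2m}{\hbar^2}\,C\left\langle E-H'-2U(\vec R)\right\rangle.
\label{eq:total}
\end{equation}
Thus $\hbar^2D/2mC$ is the mean total energy of a close pair, measured from
the local potential.

Now hold $\vec R$ fixed, and regard $A_{ij}(\vec R,X)$ as a function of $X$.
It is antisymmetric in the remaining particles of each spin. It also obeys the
contact condition for each remaining unlike pair, because $\Psi$ does. By the
scaling above it has a finite energy and produces no surface terms. It is
therefore an admissible trial function for $H'$, and the variational principle
gives
\begin{equation}
\int dX\,A_{ij}^*\,(H'-E')\,A_{ij}\ge0\,.
\label{eq:var}
\end{equation}
The same step, with one particle removed, underlies the Schr\"odinger
inequalities for atomic densities~\cite{HO}. Integrating over $\vec R$ and
summing over pairs shows that $\omega=\langle H'-E'\rangle$ is nonnegative.
This is the mean excitation energy left in the gas when a close pair is
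suddenly removed. With $E-E'=2\mu$, Eq.~\ref{eq:total} becomes
\begin{equation}
D=\frac{2m}{\hbar^2}\,C\left[2\mu-2\langle U\rangle-\omega\right]
\le\frac{4m}{\hbar^2}\,C\left[\mu-\langle U\rangle\right].
\label{eq:upper}
\end{equation}
For $U=0$ this is the upper bound in Eq.~\ref{eq:main}. We have not assumed
superfluidity or equal spin populations.

For the lower bound we use the first-order range correction of
Ref.~\cite{WC}, which holds for Galilean-invariant interactions:
\begin{equation}
\frac{\partial E}{\partial r_e}=\frac{\hbar^2C}{8\pi m}\langle q^2\rangle\,.
\label{eq:range}
\end{equation}
It is Tan's relation $dE/da^{-1}=-\hbar^2C/4\pi m$ applied to the shift
$a^{-1}\to a^{-1}-r_eq^2/2$. Equations~\ref{eq:WC} and~\ref{eq:range} give
\begin{equation}
D=\frac{16\pi m}{\hbar^2}\frac{\partial E}{\partial r_e}
+\frac C2\langle K^2\rangle\,,
\label{eq:lower}
\end{equation}
and $\langle K^2\rangle\ge0$ completes the derivation of Eq.~\ref{eq:main}.

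Both ends of the crossover provide checks. A dimer at rest has
$n(k)=C/(k^2+a^{-2})^2$, so $D/C=-2/a^2$. It also has $\mu=-\hbar^2/2ma^2$ and
$q^2=-a^{-2}$. Both bounds are then equalities, so neither coefficient in
Eq.~\ref{eq:main} can be improved in general. At weak coupling, second-order
perturbation theory~\cite{Belyakov} gives, for large $k$,
\begin{equation}
n(k)=4C\;\overline{
\left(k^2+|\vec k_1+\vec k_2-\vec k|^2-k_1^2-k_2^2\right)^{-2}}\,,
\end{equation}
where the bar averages $\vec k_1$ and $\vec k_2$ over the Fermi sea. Expanding
gives $D/C=\overline{k_1^2+k_2^2}=\frac65k_F^2$. This is the total energy of
the pair, as Eq.~\ref{eq:total} requires, and it lies between the bounds
$\frac35k_F^2$ and $2k_F^2$.

We now take the bulk unpolarized gas, with density $k_F^3/3\pi^2$. As for
Tan's relations, we assume that the tail coefficients per volume have a
thermodynamic limit, and $\mu$ becomes the usual chemical potential. Near
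unitarity the energy in units of the free-gas value is
\begin{equation}
\frac{E}{E_{FG}}=\xi-\frac{\zeta}{k_Fa}-\frac{5\nu}{3(k_Fa)^2}
+\zeta_ek_Fr_e+\dots\,.
\label{eq:eos}
\end{equation}
The free-gas energy per volume is $\hbar^2k_F^5/10\pi^2m$. At unitarity
$C=2\zeta k_F^4/5\pi$ and $\mu=\xi\hbar^2k_F^2/2m$, so Eq.~\ref{eq:main} reads
\begin{equation}
\frac{8\zeta_e}{5\pi}\le\frac{D}{k_F^6}\le\frac{4\xi\zeta}{5\pi}\,,
\qquad
\frac{4\zeta_e}{\zeta}\le d\equiv\frac{D}{Ck_F^2}\le2\xi\,.
\label{eq:unitary}
\end{equation}
We use the auxiliary-field value $\xi=0.372(5)$~\cite{Carlson}, and the
fixed-node values $\zeta=0.901(2)$~\cite{GSC} and
$\zeta_e=0.127(4)$~\cite{Forbes}. They give
\begin{equation}
\begin{split}
0.065(2)\le D/k_F^6&\le0.085(1)\,,\\
0.56(2)\le d&\le0.74(1)\,.
\end{split}
\label{eq:numbers}
\end{equation}
These errors are propagated from the inputs and do not include the fixed-node
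bias. The unbiased but less precise value
$\zeta_e=0.11(3)$~\cite{Carlson,Forbes} would put the lower bound on $d$ at
$0.49(13)$. The upper bound on $d$ depends on $\xi$ alone.

\begin{table}
\begin{tabular}{|c|c|c|}
\hline
$k/k_F$ & size of the $k^{-6}$ term & remaining uncertainty\\
\hline
2  & 14--19\%     & $\pm2.3\%$\\
3  & 6.3--8.3\%   & $\pm1.0\%$\\
4  & 3.5--4.7\%   & $\pm0.6\%$\\
6  & 1.6--2.1\%   & $\pm0.25\%$\\
10 & 0.56--0.74\% & $\pm0.09\%$\\
\hline
\end{tabular}
\caption{The term $D/k^6$ relative to $C/k^4$ at unitarity, and the half-width
of its allowed range, from the central values in Eq.~\ref{eq:numbers}. Terms
of relative order $(k_F/k)^4$ are not included.}
\label{t1}
\end{table}

Table~\ref{t1} shows the consequences for the momentum distribution. The
product $k^4n(k)$ approaches $C$ from above. At $k=2k_F$ the first correction
is at least 14\%. It falls below 0.5\%, the precision sought in
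Ref.~\cite{GSC}, only beyond $10k_F$. It is better to remove it using
Eq.~\ref{eq:unitary}. Up to terms of relative order $(k_F/k)^4$,
\begin{equation}
\left(1-\frac{2\xi k_F^2}{k^2}\right)k^4n(k)\le C\le
k^4n(k)-\frac{8\zeta_ek_F^6}{5\pi k^2}\,.
\label{eq:estimator}
\end{equation}
Both corrections involve only energies. The midpoint has a relative
uncertainty of $0.09\,(k_F/k)^2$, in place of a bias of about
$0.65\,(k_F/k)^2$. The leading systematic error is thus seven times smaller,
and it is about 0.5\% already near $4k_F$.

The same coefficient controls Tan's energy relation, which at unitarity is
$\xi=5k_F^{-5}\int_0^\infty dk\,[k^4n(k)-C]$. Stopping the integral at a large
$k_{\max}$ omits $5D/(k_F^5k_{\max})$. This lies between $0.32$ and $0.43$
times $k_F/k_{\max}$, or about 20\% of $\xi$ for $k_{\max}=5k_F$.

The one-body density matrix $\rho^{(1)}$, normalized to 1 at the origin, is
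the Fourier transform of $n(k)$ divided by $k_F^3/6\pi^2$. The tails $k^{-4}$
and $k^{-6}$ transform to $-r/8\pi$ and $r^3/96\pi$, and the energy relation
fixes the quadratic term~\cite{WC}. With $x=k_Fr$ we obtain at unitarity
\begin{equation}
\begin{split}
\rho^{(1)}&=1-\frac{3\zeta}{10}\,x-\frac{\xi}{10}\,x^2+c_3x^3+O(x^4)\,,\\
\frac{\zeta_e}{10}&\le c_3=\frac{\zeta d}{40}\le\frac{\xi\zeta}{20}\,,
\end{split}
\label{eq:rho}
\end{equation}
so that $0.0127(4)\le c_3\le0.0168(2)$. The quadratic and cubic terms have
opposite signs. They cancel at a point between $x=2/\zeta=2.2$ and
$x=\xi/\zeta_e=2.9$, and their sum is smaller than $0.05$ in magnitude up to
that point. This suggests that the linear behavior seen out to $x\approx3$ in
Ref.~\cite{GSC} results from a cancellation. It is only a suggestion, since we
have not bounded the quartic term. At smaller distances the expansion is more
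informative. At $x=0.5$ the two terms make the slope $(1-\rho^{(1)})/x$ exceed
$3\zeta/10$ by 5--6\%, so they should be included in precise fits.

The bounds also describe the close pairs themselves. Subtracting
Eq.~\ref{eq:lower} from the equality in Eq.~\ref{eq:upper} gives
\begin{equation}
\langle K^2\rangle+\frac{4m\omega}{\hbar^2}
=\left(4\xi-\frac{8\zeta_e}{\zeta}\right)k_F^2=0.36(4)\,k_F^2\,.
\end{equation}
Hence $\langle K^2\rangle\le0.36(4)k_F^2$, compared with $1.2k_F^2$ for pairs
drawn from a Fermi sea. The overlap of $A_{ij}$ with its translate by a
distance $s$, averaged over directions, is $\langle\sin(Ks)/Ks\rangle$. Since
$\sin y/y\ge1-y^2/6$, this coherence function is at least
$1-0.060(7)(k_Fs)^2$ at every distance. Measuring its curvature in a
simulation would locate $D$ within the interval of Eq.~\ref{eq:numbers}.

Experiments can test these results in two further ways. In a harmonic trap the
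local contact is proportional to $k_F^4$. In the local-density approximation
the contact-weighted average of $k_F^2$ is then $2/3$ of its central value, so
$D/C=\frac23d\,k_F^2(0)$. Away from unitarity, Eq.~\ref{eq:main} requires $D$
to be negative wherever $\mu<0$. The tail must then approach its asymptote
from below. Equation~\ref{eq:eos} gives
$2m\mu/\hbar^2k_F^2=\xi-4\zeta/(5k_Fa)-\nu/(k_Fa)^2$. Extrapolating this with
$\nu=0.49$~\cite{GSC} places the zero of $\mu$ near $1/k_Fa=0.4$, so $D$
should change sign between that point and unitarity.

In conclusion, the $k^{-6}$ term of the momentum distribution measures the
total energy of a pair at contact, and in the ground state that energy cannot
exceed $2\mu$ on average. Together with the known range dependence of the
energy, this confines the term to a narrow interval at unitarity, with no
input from correlation functions. The bounds apply to asymptotic coefficients,
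and are not pointwise bounds at finite $k$. They give the size of the first
correction to Tan's tail, and allow most of it to be removed from measurements
and simulations of the contact.

\end{document}
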